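\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}

\title[Schmidt's Game Without Inducing]{Schmidt's Game for Intermittent Interval Maps Without Inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duvall proved that for an interval map of Manneville--Pomeau type, the points whose orbits stay away from the neutral fixed point form a strong winning set for Schmidt's game. We give a short, self-contained proof. It needs no first return map, no asymptotics of orbits near the fixed point, and no auxiliary game. The preimages of the discontinuity, suitably weighted, repel one another as the rational numbers do, and the one distortion bound required follows by induction from a pointwise inequality for the map.
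\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}
In many chaotic systems almost every orbit is dense, and yet the points whose orbits avoid a given target are plentiful. Schmidt's game \cite{Sch66} makes this precise: a winning subset of an interval is dense and has Hausdorff dimension one, even when its Lebesgue measure is zero. Sets of nondense orbits are known to be winning for the Gauss map \cite{Sch66}, for semisimple toral endomorphisms \cite{Dan88}, for $C^2$ expanding circle maps \cite{Tse09}, and for the L\"uroth map \cite{MT13}.

Duvall \cite{Duv20} obtained such a result in the presence of a neutral fixed point, and our purpose is to simplify its proof. We fix a map $f\colon[0,1]\to[0,1]$ and a point $r\in(0,1)$ with the following properties.
\begin{enumerate}
\item \label{cond1} On each of $(0,r)$ and $(r,1)$, the map $f$ is $C^2$, satisfies $|f'|>1$, and has image $(0,1)$.
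\item \label{cond2} The map $f$ is $C^1$ on $[0,r)$ with $f(0)=0$ and $f'(0)=1$, and for some $C\ge1$ and $\gamma>0$,
\[
C^{-1}x^{\gamma-1}\le f''(x)\le Cx^{\gamma-1}\qquad(0<x<r).
\]
\item \label{cond3} We have $\lambda:=\inf_{(r,1)}|f'|>1$ and $M:=\sup_{(r,1)}|f''|<\infty$.
\end{enumerate}
All of these are among the five hypotheses of \cite{Duv20}, where $r$ is called $r_1$. The second branch may be increasing or decreasing, and the values $f(r)$ and $f(1)$ play no role. The model case is the Manneville--Pomeau map $x\mapsto x+x^{1+\gamma}\pmod 1$. In \S\ref{sec:main} we prove the main theorem of \cite{Duv20} in the following form.

\begin{thm} \label{thm:main}
Under conditions \eqref{cond1}--\eqref{cond3}, the set
\[
\mathcal{E}_f:=\Big\{x\in[0,1]\colon \inf_{n\ge0}f^nx>0\Big\}
\]
is $\alpha$-strong winning for every $\alpha\in(0,\frac12)$. So is the smaller set of points whose orbits stay a positive distance from $\{0,r,1\}$.
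\end{thm}

\begin{remark}
The value of $\alpha$ found in \cite{Duv20} depends on $f$. The range $\alpha<\frac12$ also follows from Duvall's recent paper \cite{Duv26b}, so our contribution is the proof and not the statement. The papers \cite{Duv26a,Duv26b,Ji26} treat arbitrary target points as well, which we do not consider.
\end{remark}

Along an orbit that stays a distance $\epsilon<r$ or more from $\{0,r,1\}$ we have $|f'|\ge\min\{f'(\epsilon),\lambda\}>1$. We therefore recover the following consequence, also from \cite{Duv20}.

\begin{cor}
The points $x$ with $\liminf_{n\to\infty}\frac1n\log|(f^n)'(x)|>0$ form an $\alpha$-strong winning set for every $\alpha\in(0,\frac12)$.
\end{cor}

\section{Method of proof}
The earlier proofs are organized around returns to $[r,1]$. In \cite{Duv20} the cylinders of the first return map are measured using Young's asymptotic and distortion estimates \cite{You99}. A strategy for that map is built by a case analysis based on the commensurability of Mance and Tseng \cite{MT13}, and a second game carries the strategy over to $f$. The proof in \cite{Duv26b} also relies on inducing and commensurability.

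The closest work, and the shortest earlier proof we know, is that of Ji \cite{Ji26}. It concerns Liverani--Saussol--Vaienti maps, whose second branch is $2x-1$, and their nonautonomous compositions. Ji marks a point in each interval of a tree and shows that Alice can stay away from all the marks, each at its own scale. We share this plan. Ji's criterion rests on a counting argument and on the equivalence of the potential and absolute games \cite{FSU18}. It requires each interval to be shorter than its parent by a fixed factor, which is false for the cylinders of $f$ adjacent to $0$. The tree is built from successive returns instead, and its geometry is controlled by a quoted distortion theorem.

Two observations let us work with $f$ itself and quote nothing.

First, each cylinder of $f$ is cut in two by a preimage of $r$, and we give this point the length of the \emph{shorter} piece as its weight. The distance between two such points is then at least the smaller of their weights, however uneven the cuts are (Lemma \ref{lem:sep}). So Alice has only one point to avoid at each turn (Proposition \ref{prop:game}). Her strategy is the classical one for badly approximable numbers, which is due to Schmidt \cite{Sch66} and was put in geometric forms by Dani \cite{Dan86} and McMullen \cite{McM10}.

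Second, an orbit that stays away from $r$ cannot approach $0$. Hence we need to control the inverse branches $\phi$ of the iterates of $f$ only near $r$, and their unbounded distortion near $0$ does no harm. The estimate $|\phi''(y)/\phi'(y)|\le K/y+L$ suffices, and it is preserved by each single step of the dynamics (Proposition \ref{prop:dist}). Bounds of this shape are familiar from the invariant cones of densities that go back to Liverani, Saussol and Vaienti \cite{LSV99}; see also \cite{BT16}. We apply that idea to one branch at a time.

\section{Schmidt's Game} \label{sec:game}
We use McMullen's strong variant \cite{McM10} of the game. Its data are a set $S\subset[0,1]$ and numbers $\alpha,\beta\in(0,1)$. Bob opens with any closed interval $B_1\subset[0,1]$ of positive length. At turn $n$, Alice picks a closed interval $A_n\subset B_n$ and Bob answers with a closed interval $B_{n+1}\subset A_n$, subject to
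\[
|A_n|\ge\alpha|B_n|,\qquad |B_{n+1}|\ge\beta|A_n|,
\]
where $|\cdot|$ denotes length. Alice wins if $\bigcap_nB_n$ meets $S$. The set $S$ is \emph{$\alpha$-strong winning} if she can force a win for every $\beta$, and \emph{strong winning} if this holds for some $\alpha$. These properties clearly pass to supersets.

Schmidt's original game demands equality in both length conditions. Our Alice always takes $|A_n|=\alpha|B_n|$, so her strategy serves for both games, and $\bigcap_nB_n$ is a single point.

\section{Proofs of Preliminary Results} \label{sec:prelim}
\subsection{Notation}
By condition \eqref{cond1}, the two branches of $f$ have $C^2$ inverses $g_0\colon(0,1)\to(0,r)$ and $g_1\colon(0,1)\to(r,1)$. An \emph{inverse branch of generation $n\ge0$} is a composition $\phi=g_{i_1}\circ\dots\circ g_{i_n}$, understood as the identity when $n=0$. It is a $C^2$ diffeomorphism of $(0,1)$ onto an open interval $I_\phi$, its \emph{cylinder}, and $f^n(\phi(y))=y$. We call $\phi(r)$ a \emph{cut point of generation $n$}.

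\subsection{Technical results}
\begin{lem}[A pointwise inequality] \label{lem:V}
There are $K,L>0$ such that the function $V(x):=K/x+L$ satisfies
\[
V(x)+|f''(x)|\le V(f(x))\,|f'(x)|\qquad\text{for all }x\in(0,r)\cup(r,1).
\]
\end{lem}
\begin{proof}
Put $K:=C^2(\gamma+1)/r$ and $L:=(M+K/r)/(\lambda-1)$. We must show that
\begin{equation} \label{eq:V}
|f''(x)|\le K\bigg(\frac{|f'(x)|}{f(x)}-\frac1x\bigg)+L\big(|f'(x)|-1\big).
\end{equation}
If $x>r$, the right side is at least $-K/r+L(\lambda-1)=M$, as required. If $x<r$, condition \eqref{cond2} gives
\[
xf'(x)-f(x)=\int_0^x tf''(t)\,dt\ge\frac{x^{\gamma+1}}{C(\gamma+1)}\ge\frac{x^2f''(x)}{Kr}.
\]
Since $f$ is convex on $[0,r)$ with $f(0)=0$ and $f\le1$, we have $f(x)\le x/r$. Dividing by $xf(x)\le x^2/r$ shows that the first term on the right of \eqref{eq:V} is at least $f''(x)=|f''(x)|$. The second term is positive.
\end{proof}

\begin{prop}[Distortion away from $0$] \label{prop:dist}
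There is $D\ge1$ such that $|\phi'(u)|\le D|\phi'(v)|$ for every inverse branch $\phi$ and all $u,v\in[r/2,1)$.
\end{prop}
\begin{proof}
We claim that $|\phi''/\phi'|\le V$ on $(0,1)$. This is clear for the identity. Suppose it holds for $\phi$, and let $\psi=\phi\circ g_i$. Writing $x=g_i(y)$, we have $\psi'(y)=\phi'(x)/f'(x)$. Logarithmic differentiation, the bound $|f'|>1$, and Lemma \ref{lem:V} give
\[
\bigg|\frac{\psi''(y)}{\psi'(y)}\bigg|
=\frac1{|f'(x)|}\bigg|\frac{\phi''(x)}{\phi'(x)}-\frac{f''(x)}{f'(x)}\bigg|
\le\frac{V(x)+|f''(x)|}{|f'(x)|}\le V(y).
\]
The claim follows by induction. Thus $\log|\phi'|$ is $V(r/2)$-Lipschitz on $[r/2,1)$, and we may take $D:=\exp V(r/2)$.
\end{proof}

\section{Separation} \label{sec:sep}
\begin{defn}[Separated sets]
A set $Z\subset[0,1]$ with weights $s\colon Z\to(0,1]$ is \emph{separated} if $|z-z'|\ge\min\{s(z),s(z')\}$ for all distinct $z,z'\in Z$. We write
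\[
\Bad(Z):=\Big\{x\in[0,1]\colon\inf_{z\in Z}\frac{|x-z|}{s(z)}>0\Big\}.
\]
\end{defn}

For example, the reduced fractions $p/q$ with weights $q^{-2}$ are separated, and in that case $\Bad(Z)$ consists of the badly approximable numbers.

\begin{prop}[Alice's strategy] \label{prop:game}
If $Z$ is separated, then $\Bad(Z)$ is $\alpha$-strong winning for every $\alpha\in(0,\frac12)$.
\end{prop}
\begin{proof}
Suppose Bob has played $B_n$. The points of $Z$ with weight greater than $2|B_n|$ are more than $2|B_n|$ apart, so at most one of them lies within $|B_n|$ of the midpoint of $B_n$. If there is one and it lies to the right of the midpoint, Alice takes for $A_n$ the leftmost subinterval of $B_n$ of length $\alpha|B_n|$. Otherwise she takes the rightmost. Then
\begin{equation} \label{eq:move}
\dist(z,A_n)\ge\big(\tfrac12-\alpha\big)|B_n|\qquad\text{whenever }s(z)>2|B_n|,
\end{equation}
because either the midpoint lies weakly between $z$ and $A_n$, or else $\dist(z,B_n)>|B_n|/2$.

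Since $|B_{n+1}|\le\alpha|B_n|$, the intervals shrink to a point $\omega$. Given $z\in Z$, let $n$ be the first turn at which $s(z)>2|B_n|$. If $n=1$, then $|B_n|\ge|B_1|s(z)$ because $s(z)\le1$. If $n>1$, then $|B_n|\ge\alpha\beta|B_{n-1}|\ge\alpha\beta s(z)/2$. As $\omega\in A_n$, \eqref{eq:move} yields
\[
|\omega-z|\ge\big(\tfrac12-\alpha\big)\min\{|B_1|,\alpha\beta/2\}\,s(z).
\]
The constant does not depend on $z$, so $\omega\in\Bad(Z)$.
\end{proof}

Now let $Z_f$ consist of $0$, $1$, and all the cut points, with the weights
\[
s(0)=s(1):=1,\qquad s(\phi(r)):=\dist\big(\phi(r),\partial I_\phi\big).
\]

\begin{lem}[The cut points are separated] \label{lem:sep}
These weights are well defined, and $Z_f$ is separated. Each point of $[0,1]\setminus Z_f$ lies in a cylinder of every generation.
\end{lem}
\begin{proof}
Removing $\phi(r)$ from $I_\phi$ leaves the two intervals $I_{\phi\circ g_0}$ and $I_{\phi\circ g_1}$. By induction, the $2^n$ cylinders of generation $n$ are disjoint, and their union is $(0,1)$ minus the cut points of earlier generations. This proves the last assertion. It also shows that $\psi(r)\notin I_\phi$ whenever $\psi\ne\phi$ and the generation of $\psi$ is at most that of $\phi$. For such a pair we get $|\phi(r)-\psi(r)|\ge\dist(\phi(r),\partial I_\phi)>0$. So distinct branches have distinct cut points, and these satisfy the separation inequality. The same bound holds with $0$ or $1$ in place of $\psi(r)$, since neither lies in $I_\phi$. Finally, $0$ and $1$ are at distance $1$.
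\end{proof}

\section{Proof that $\mathcal{E}_f$ is strong winning (Theorem \ref{thm:main})} \label{sec:main}
By Proposition \ref{prop:game} and Lemma \ref{lem:sep}, it is enough to show that the orbit of each $x\in\Bad(Z_f)$ stays a positive distance from $\{0,r,1\}$. Choose $\delta\in(0,1]$ with $|x-z|\ge\delta s(z)$ for all $z\in Z_f$, and set
\[
\rho:=\min\{r/2,\,1-r\},\qquad\epsilon:=\delta\rho/D.
\]

We first show that
\begin{equation} \label{eq:awayr}
|f^nx-r|\ge\epsilon\qquad\text{for all }n\ge0.
\end{equation}
Let $y=f^nx$. As $\epsilon\le r/2$, we may assume $y\ge r/2$. Since $x\notin Z_f$, we have $x=\phi(y)$ for an inverse branch $\phi$ of generation $n$. By Proposition \ref{prop:dist} there is $m>0$ with $m\le|\phi'|\le Dm$ on $[r/2,1)$. This interval extends at least $\rho$ to each side of $r$, so $s(\phi(r))\ge\rho m$. Hence
\[
\delta\rho m\le\delta s(\phi(r))\le|\phi(y)-\phi(r)|\le Dm\,|y-r|,
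\]
which is \eqref{eq:awayr}.

Next we show by induction that $f^nx\in[\epsilon,1-\epsilon]$. This holds for $n=0$ because $s(0)=s(1)=1$ and $\epsilon\le\delta$. Suppose it holds for $y=f^nx$. By \eqref{eq:awayr}, the interval $(y-\epsilon,y+\epsilon)$ lies in $(0,r)$ or in $(r,1)$, where $f$ is monotone with $|f'|>1$. Its image is therefore a subset of $(0,1)$ containing $(f(y)-\epsilon,f(y)+\epsilon)$. So $f(y)\in[\epsilon,1-\epsilon]$, and the theorem is proved. \qed

\begin{remark}
An orbit of the first return map to $[r,1]$ is a subsequence of an orbit of $f$. So Theorem \ref{thm:main} also contains the companion result of \cite{Duv20}: the points whose orbits under the return map stay away from $r$ form a strong winning subset of $[r,1]$.
\end{remark}

\section{The case when $|f'_+(r)|=1$} \label{sec:relaxed}
It is noted in \cite{Duv20} that one may allow $|f'_+(r)|=1$, provided that the first return map to $[r,1]$ is uniformly expanding. In that setting $|f'|$ is still bounded away from $1$ on $[t,1)$ for each $t\in(r,1)$. We used $\lambda>1$ in the proof of Theorem \ref{thm:main} only to obtain \eqref{eq:V} on $(r,1)$, so only this inequality needs to be checked again.

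The second branch must now be increasing. Otherwise the points just to the right of $r$ would return in one step, with $|f'|$ arbitrarily close to $1$. Thus $f(x)\to0$ as $x\searrow r$, and there is $t\in(r,1)$ such that $K/f(x)\ge M+K/r$ on $(r,t)$. On that interval \eqref{eq:V} holds for every $L>0$, as it does on $(0,r)$. On $[t,1)$ it holds as before, once $\lambda$ is replaced by $\inf_{[t,1)}|f'|$ in the definition of $L$. Theorem \ref{thm:main} therefore remains true in this case.

\end{document}
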